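\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ma}{\mathcal{A}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\map}{\mathcal{P}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The linearized problem at multi-bubble solutions]{A short proof of the spectral asymptotics for multi-bubble solutions of nearly critical elliptic equations}
\author{Claude}
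\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Kim and Lee determined the asymptotic behavior of the first $(n+2)m$ eigenvalues and eigenfunctions of the linearized problem at an $m$-bubble solution of the slightly subcritical Lane--Emden--Fowler equation, and deduced bounds for its Morse index. We give a short proof of all these results for every $n\ge3$. One non-sharp decay estimate applies both to the eigenfunctions and to the solution itself. Green's identity then yields a linear system for each eigenpair, which is solved by distinguishing two cases.
\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{eq-main}
-\Delta u=u^{p-\ep},\quad u>0\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega\subset\mr^n$ is a bounded domain, $n\ge3$, $p=(n+2)/(n-2)$ and $\ep>0$ is small. Its least energy solutions concentrate at a single point as $\ep\to0$, as shown by Brezis and Peletier \cite{BP}, Han \cite{H} and Rey \cite{R1}. The spectrum of the linearization at these solutions was studied by Grossi and Pacella \cite{GP}. Solutions with several concentration points, and their Morse indices, were analyzed by Bahri, Li and Rey \cite{BLR} for $n\ge4$ and by Rey \cite{R2} for $n=3$. For their construction see also Musso and Pistoia \cite{MP}.

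Put $\sigma=(n-2)/2$ and $\delta=\ep^{1/(n-2)}$. Let
\[U_{\lambda,x_0}(x)=(n(n-2))^{\sigma/2}\Big(\frac{\lambda}{\lambda^2+|x-x_0|^2}\Big)^{\sigma},\qquad U=U_{1,0},\]
and let $PU_{\lambda,x_0}\in H^1_0(\Omega)$ have the same Laplacian as $U_{\lambda,x_0}$. Throughout, $\{u_\ep\}$ is a family (or a sequence) of solutions of \eqref{eq-main} of the form
\begin{equation}\label{eq-asym}
u_\ep=\sum_{i=1}^m\alpha_{i\ep}PU_{\lambda_{i\ep}\delta,\,x_{i\ep}}+R_\ep,
\end{equation}
where $\alpha_{i\ep}\to1$, $\lambda_{i\ep}\to\lambda_i>0$, $x_{i\ep}\to x_i\in\Omega$ and $\|R_\ep\|_{H^1_0}\to0$, and the points $x_i$ are distinct. Let $\mu_{1\ep}\le\mu_{2\ep}\le\cdots$ be the eigenvalues of
\begin{equation}\label{eq-lin}
-\Delta v=\mu(p-\ep)u_\ep^{p-1-\ep}v\quad\text{in }\Omega,\qquad v\in H^1_0(\Omega).
\end{equation}
We take mutually orthogonal eigenfunctions $v_{\ell\ep}$ with $\|v_{\ell\ep}\|_{L^\infty}=1$, extend them by zero, and set
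\[\tilde v_{\ell i\ep}(y)=v_{\ell\ep}(x_{i\ep}+\lambda_{i\ep}\delta y).\]

Let $\Gamma$ be the fundamental solution of $-\Delta$, let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Dirichlet Green's function of $\Omega$, and let $\tau(x)=H(x,x)$. Write
\[Z_0=\pa_\lambda U_{\lambda,0}\big|_{\lambda=1}=-y\cdot\nabla U-\sigma U,\qquad Z_k=-\pa_kU\quad(1\le k\le n),\]
and, with $\langle f,g\rangle=\int_{\mr^n}U^{p-1}fg$,
\[C_1=\int_{\mr^n}U^p,\quad S=\langle U,U\rangle,\quad S_0=\langle Z_0,Z_0\rangle,\quad S_1=\langle Z_1,Z_1\rangle,\quad C_0=\frac{(n-2)S}{2nC_1^2}.\]
Set $\Lambda_i=\lambda_i^\sigma$ and $D=\operatorname{diag}(\Lambda_1,\dots,\Lambda_m)$. Let $\mm$ be the $m\times m$ matrix with entries $\mm_{ii}=\tau(x_i)$ and $\mm_{ij}=-G(x_i,x_j)$ for $i\ne j$.

The four theorems below and their corollary are due to Choi, Kim and Lee \cite{CKL}. The purpose of this note is to prove them in a simpler way. The expansions of the eigenvalues hold for the whole family. Since an eigenfunction is determined at best up to sign, the assertions on eigenfunctions hold along a common subsequence of any given sequence $\ep\to0$. The functions $\tilde v_{\ell i\ep}$ converge in $C^1_\loc(\mr^n)$ and weakly in $D^{1,2}(\mr^n)$, and also weakly in $H^1(\mr^n)$ if $n\ge5$.

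We begin with the first $m$ eigenpairs.

\begin{thm}\label{thm-1}
Let $\rho^1_1\le\dots\le\rho^1_m$ be the eigenvalues of $\ma_1=D\mm D-C_0I$. For $1\le\ell\le m$,
\[\mu_{\ell\ep}=\frac1p+\Big(\frac1{p^2}+\frac{C_1^2}{pS}\rho^1_\ell\Big)\ep+o(\ep)\qquad\text{and}\qquad\tilde v_{\ell i\ep}\to c_{\ell i}U.\]
The vectors $\mathbf c_\ell=(\Lambda_ic_{\ell i})_i$ are nonzero and mutually orthogonal, and $\ma_1\mathbf c_\ell=\rho^1_\ell\mathbf c_\ell$.
\end{thm}

For the next $mn$ eigenpairs we need the matrix $\mm_1=\mm+C_0D^{-2}$, which is positive definite by Lemma \ref{lem-bal}. We also need the $m\times mn$ matrix $\map$ and the symmetric $mn\times mn$ matrix $\mq$ given by
\begin{align*}
\map_{i,(j,k)}&=\begin{cases}\lambda_j^{n/2}\,\pa_{y_k}G(x_i,x_j)&\text{if }i\ne j,\\[2pt] -\frac12\lambda_i^{n/2}\,\pa_k\tau(x_i)&\text{if }i=j,\end{cases}\\
\mq_{(i,k),(j,s)}&=\begin{cases}(\lambda_i\lambda_j)^{n/2}\,\pa_{x_k}\pa_{y_s}G(x_i,x_j)&\text{if }i\ne j,\\[2pt] -\frac12\lambda_i^n\,\pa_k\pa_s\tau(x_i)+\lambda_i^{(n+2)/2}\sum_{l\ne i}\Lambda_l\,\pa_{x_k}\pa_{x_s}G(x_i,x_l)&\text{if }i=j.\end{cases}
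\end{align*}
On $\Omega_*=\Omega\setminus\{x_1,\dots,x_m\}$ we define the row vectors
\[\mg(x)=\big(G(x,x_i)\big)_i,\qquad\widetilde\mg(x)=\big(\lambda_i^{n/2}\pa_{y_k}G(x,x_i)\big)_{(i,k)}.\]

\begin{thm}\label{thm-2}
For $m+1\le\ell\le(n+1)m$ there is a nonzero vector $\mathbf d_\ell=(\Lambda_id_{\ell,i,k})_{(i,k)}\in\mr^{mn}$ such that $\tilde v_{\ell i\ep}\to-\sum_{k=1}^nd_{\ell,i,k}\,\pa_kU$ and
\begin{equation}\label{eq-ext}
\ep^{-\frac{n-1}{n-2}}v_{\ell\ep}\to C_1\big(\mg\mm_1^{-1}\map+\widetilde\mg\big)\mathbf d_\ell\quad\text{in }C^1_\loc(\Omega_*).
\end{equation}
\end{thm}

\begin{thm}\label{thm-3}
Let $\rho^2_{m+1}\ge\dots\ge\rho^2_{(n+1)m}$ be the eigenvalues of $\ma_2=\map^T\mm_1^{-1}\map+\mq$. For $m+1\le\ell\le(n+1)m$,
\[\mu_{\ell\ep}=1-\frac{C_1^2}{pS_1}\rho^2_\ell\,\ep^{\frac n{n-2}}+o\big(\ep^{\frac n{n-2}}\big).\]
The vectors $\mathbf d_\ell$ are mutually orthogonal, and $\ma_2\mathbf d_\ell=\rho^2_\ell\mathbf d_\ell$.
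\end{thm}

The last group consists of $m$ eigenpairs.

\begin{thm}\label{thm-4}
The eigenvalues $\rho^3_{(n+1)m+1}\le\dots\le\rho^3_{(n+2)m}$ of $\ma_3=D\mm D+C_0I$ are positive. For $(n+1)m+1\le\ell\le(n+2)m$,
\[\mu_{\ell\ep}=1+\frac{\sigma^2C_1^2}{pS_0}\rho^3_\ell\,\ep+o(\ep)\qquad\text{and}\qquad\tilde v_{\ell i\ep}\to d_{\ell,i}Z_0.\]
The vectors $\hat{\mathbf d}_\ell=(\Lambda_id_{\ell,i})_i$ are nonzero and mutually orthogonal, and $\ma_3\hat{\mathbf d}_\ell=\rho^3_\ell\hat{\mathbf d}_\ell$.
\end{thm}

Let $\ind(u_\ep)$ and $\ind_0(u_\ep)$ be the numbers of $\ell$ with $\mu_{\ell\ep}<1$ and $\mu_{\ell\ep}\le1$, respectively. For a symmetric matrix, $\ind$ and $\ind_0$ count the negative and the nonpositive eigenvalues.

\begin{cor}\label{cor-morse}
For small $\ep>0$,
\[m\le m+\ind(-\ma_2)\le\ind(u_\ep)\le\ind_0(u_\ep)\le m+\ind_0(-\ma_2)\le(n+1)m.\]
If $\ma_2$ is invertible, then $u_\ep$ is nondegenerate and $\ind(u_\ep)=m+\ind(-\ma_2)$.
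\end{cor}

\begin{rem}
(1) Our $C_0$ is twice the constant printed in the 2014 arXiv version of \cite{CKL}. This correction is necessary. For $m=1$ the exact value $\mu_{1\ep}=1/(p-\ep)$ forces $C_0=\lambda_1^{n-2}\tau(x_1)$, and Lemma \ref{lem-bal} computes this number. The same normalization is used in \cite{LLT}.

(2) The constant $C_1$ of \cite{CKL} is $-\frac1n\int y\cdot\nabla(U^p)$, which equals ours. The weak convergence in $H^1(\mr^n)$ stated there must be read in $D^{1,2}(\mr^n)$ when $n=3,4$, since $U\notin L^2(\mr^n)$ in these dimensions.
\end{rem}

Let us compare the proof with earlier ones. The argument of \cite{CKL} builds on \cite{GP} and on the work of Gladiali, Grossi, Ohtsuka and Suzuki \cite{GGOS}. It uses the method of moving spheres for $u_\ep$, a separate iteration for the decay of $v_{\ell\ep}$, the sharp variational bound $\mu_{\ell\ep}\le1+O(\ep^{n/(n-2)})$, a bilinear Poho\v zaev identity, and results of \cite{BLR} on the limit configuration. Yang and Zhao \cite{YZ} and Cingolani, Yang and Zhao \cite{CYZ} have adapted this scheme to problems of Brezis--Nirenberg type. The most economical earlier approach known to us is that of Liang, Lv and Tang \cite{LLT}, who prove the analogous theorems on the Heisenberg group. They correct the derivatives of $u_\ep$ by Green's functions, project them onto a spectral subspace, expand the second variation in the resulting basis, and analyze a matrix eigenvalue problem with several scales.

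We treat one exact eigenpair at a time, so no corrected modes, spectral projections or perturbed matrix problems are needed. Two observations also remove the five ingredients of \cite{CKL} just listed.
\begin{itemize}
\item The solution $u_\ep$ is itself an eigenfunction of \eqref{eq-lin}. One comparison with a non-sharp barrier, followed by Taylor's formula, therefore gives the exterior expansion of $u_\ep$ and of all the $v_{\ell\ep}$. The identities for eigenfunctions, applied to $u_\ep$, give the equations of the limit configuration.
\item Suppose that the limit of a rescaled eigenfunction has a translation component. Green's identity against $\nabla u_\ep$ then shows that $\mu-1$ is negligible in Green's identity against the dilation of $u_\ep$. The latter identity thus determines the coefficients of $\mg$ in \eqref{eq-ext} and excludes a dilation component. This step replaces both the sharp variational bound and the bilinear Poho\v zaev identity.
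\end{itemize}
The individual tools are known. Point selection and power barriers are standard in blow-up analysis; see \cite{Li,DHR}. Testing against derivatives of $u_\ep$ and expanding into monopoles and dipoles come from \cite{GP,GGOS,CKL}. The device of keeping the unknown monopole coefficients in the error term appears in \cite{YZ}. The flux calculus of Lemma \ref{lem-br} and the positivity argument in Lemma \ref{lem-bal} have counterparts in \cite{LLT}; for the latter see also \cite{CYZ}. Apart from textbook elliptic theory, we quote only the spectrum of a single bubble (Lemma \ref{lem-BE}). As in \cite{LLT}, no regularity of $\pa\Omega$ is used.

Section \ref{sec-pre} contains the decay estimate and the limits of the eigenvalues. In Section \ref{sec-ext} we derive the linear system satisfied by an eigenpair. Theorem \ref{thm-1} is proved in Section \ref{sec-first}, and the remaining results in Section \ref{sec-next}.

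\bigskip
\noindent\textbf{Notations.}

\smallskip\noindent - We write $q=p-\ep$, $u=u_\ep$, $V=u^{q-1}$ and $\delta_i=\lambda_{i\ep}\delta$. Note that $\delta^\sigma=\sqrt\ep$, $\delta^\ep\to1$ and $\sigma(q-1)=2-\sigma\ep$.

\smallskip\noindent - We set $d_\ep(x)=\delta+\min_i|x-x_{i\ep}|$ and $T_if(y)=\delta_i^\sigma f(x_{i\ep}+\delta_iy)$. The map $T_i$ preserves the norms of $D^{1,2}(\mr^n)$ and $L^{p+1}(\mr^n)$.

\smallskip\noindent - We fix $r_0>0$ such that the balls $B(x_i,4r_0)$ are disjoint and contained in $\Omega$, and cut-off functions $\chi_i\in C_c^\infty(B(x_i,r_0))$ equal to $1$ near $x_i$.

\smallskip\noindent - The constants $C$ do not depend on $\ep$, which is always taken sufficiently small.

\section{Preliminaries}\label{sec-pre}

Since \eqref{eq-main} is subcritical, $u$ is bounded and smooth in $\Omega$ for each fixed $\ep$. We start with a crude uniform bound.

\begin{lem}\label{lem-crude}
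In $\Omega$ we have $d_\ep^\sigma u\le C(\delta/d_\ep)^\sigma+C\|R_\ep\|_{H^1_0}$.
\end{lem}

\begin{proof}
Let $y\in\Omega$ and $0<r\le d_\ep(y)/2$, so that $d_\ep\ge d_\ep(y)/2$ on $B(y,r)$. The zero extension of $u$ satisfies $-\Delta u\le Vu$ in $\mr^n$. Suppose that $V\le Ar^{-2}$ on $B(y,r)$. The local boundedness of subsolutions \cite[Theorem 8.17]{GT} gives the first inequality in
\begin{equation}\label{eq-mean}
r^\sigma u(y)\le C_A\|u\|_{L^{p+1}(B(y,r))}\le C_A'\Big(\Big(\frac{r\delta}{d_\ep(y)^2}\Big)^\sigma+\|R_\ep\|_{H^1_0}\Big).
\end{equation}
The second follows from \eqref{eq-asym}, because $0\le PU_{\delta_i,x_{i\ep}}\le U_{\delta_i,x_{i\ep}}\le C\delta^\sigma d_\ep^{-2\sigma}$.

We claim that $M=\sup_\Omega d_\ep^2V$ stays bounded. Suppose that $M\to\infty$ along a sequence. Choose $y$ with $d_\ep(y)^2V(y)\ge M/2$ and put $r=V(y)^{-1/2}$. Then $r/d_\ep(y)\to0$ and $V\le8r^{-2}$ on $B(y,r)$, so \eqref{eq-mean} gives $r^\sigma u(y)\to0$. However $u(y)\ge1$, since $V(y)\to\infty$, and hence $r^\sigma u(y)=u(y)^{\sigma\ep/2}\ge1$. This contradiction proves the claim. We may now apply \eqref{eq-mean} at any $y\in\Omega$ with $r=d_\ep(y)/2$ and $A=M$.
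\end{proof}

We call a family $(\nu,v)=(\nu_\ep,v_\ep)$ \emph{admissible} if
\[v\in H^1_0(\Omega),\qquad-\Delta v=\nu Vv,\qquad0<\nu\le C,\qquad\|v\|_{L^\infty}\le C\delta^{-\sigma}.\]
The pair $(1,u)$ is admissible by Lemma \ref{lem-crude}. So is $(q\mu_{\ell\ep},\ep^{-1/2}v_{\ell\ep})$, provided that $\mu_{\ell\ep}$ is bounded.

\begin{lem}\label{lem-decay}
If $(\nu,v)$ is admissible and $0<\theta<n-2$, then
\begin{equation}\label{eq-decay}
|v|\le C\delta^{-\sigma}(\delta/d_\ep)^\theta\quad\text{in }\Omega.
\end{equation}
Consequently,
\begin{equation}\label{eq-source}
V|v|\le C\sqrt\ep\,\delta^{3/2}d_\ep^{-n-3/2}\quad\text{in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
Put $\eta=\min\{\theta(n-2-\theta),\sigma^2/2\}/m$. Since $d_\ep^2V=d_\ep^{\sigma\ep}(d_\ep^\sigma u)^{q-1}$, Lemma \ref{lem-crude} provides $L\ge2$ such that $\nu V\le\eta d_\ep^{-2}$ on $\{d_\ep\ge L\delta\}$. On this set the function $\psi=\sum_i(\delta/|x-x_{i\ep}|)^\theta$ satisfies
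\[-\Delta\psi\ge\frac{\theta(n-2-\theta)}{m}\,d_\ep^{-2}\psi\ge\nu V\psi,\]
as one sees by keeping only the term of the nearest point $x_{i\ep}$.

Fix $K$, independent of $\ep$, with $|v|\le K\delta^{-\sigma}\psi$ on $\{d_\ep\le2L\delta\}$. For either sign, the function $w=(\pm v-K\delta^{-\sigma}\psi)_+\in H^1_0(\Omega)$ vanishes on that set. Testing with $w$ and using Hardy's inequality at each $x_{i\ep}$, we get
\[\int|\nabla w|^2\le\nu\int Vw^2\le\eta\int\frac{w^2}{d_\ep^2}\le\frac{m\eta}{\sigma^2}\int|\nabla w|^2\le\frac12\int|\nabla w|^2.\]
Thus $w=0$. This proves \eqref{eq-decay} on $\{d_\ep\ge L\delta\}$, and elsewhere \eqref{eq-decay} follows from the bound on $\|v\|_{L^\infty}$.

As $(n-2)p=n+2$, we can choose $\theta<n-2$ with $\theta p>n+3/2$. Applying \eqref{eq-decay} to both $u$ and $v$ gives $V|v|\le C\delta^{-\sigma p}(\delta/d_\ep)^{n+3/2}$. This is \eqref{eq-source}, since $\sigma p=n-\sigma$.
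\end{proof}

\begin{lem}\label{lem-prof}
We have $T_iu\to U$ in $C^1_\loc(\mr^n)$. If $(\nu,v)$ is admissible, then along a subsequence $\nu\to\nu_0$, and $T_iv\to W_i$ in $C^1_\loc(\mr^n)$ and weakly in $D^{1,2}(\mr^n)$, where
\begin{equation}\label{eq-limit}
-\Delta W_i=\nu_0U^{p-1}W_i.
\end{equation}
If moreover $T_ig\to g_0$ pointwise and $|T_ig|\le C(1+|y|)$ on $\supp T_i\chi_i$, then
\begin{equation}\label{eq-dom}
\int\chi_iVvg\to\langle W_i,g_0\rangle.
\end{equation}
\end{lem}

We call $(W_1,\dots,W_m)$ the \emph{profile} of $v$.

\begin{proof}
We have $-\Delta T_iv=\nu V_iT_iv$ with $V_i=\delta_i^{\sigma\ep}(T_iu)^{q-1}$, and both $T_iv$ and $V_i$ are uniformly bounded. Interior estimates therefore give compactness in $C^1_\loc$, as well as $|\nabla T_iv|\le C$ on $\supp T_i\chi_i$. This applies in particular to $v=u$.

By the maximum principle, $0\le U_{\delta_i,x_{i\ep}}-PU_{\delta_i,x_{i\ep}}\le C\delta^\sigma$. The other bubbles are $O(\delta^\sigma)$ near $x_i$. Hence \eqref{eq-asym} identifies the limit of $T_iu$ as $U$. It follows that $V_i\to U^{p-1}$ locally uniformly, which gives \eqref{eq-limit}. The weak convergence holds because $\int|\nabla v|^2=\nu\int Vv^2\le C$ by \eqref{eq-source}.

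Finally, \eqref{eq-source} says that $V_i|T_iv|\le C(1+|y|)^{-n-3/2}$ on $\supp T_i\chi_i$. So \eqref{eq-dom} follows by rescaling and dominated convergence.
\end{proof}

If $n\ge5$, then \eqref{eq-decay} with $\theta>n/2$ also bounds $T_iv$ in $L^2(\mr^n)$, so the convergence is weak in $H^1(\mr^n)$. We now recall the spectrum of one bubble from \cite[Appendix]{BE}.

\begin{lem}\label{lem-BE}
The only eigenvalues $\nu_0\le p$ of \eqref{eq-limit} in $D^{1,2}(\mr^n)$ are $1$ and $p$. The corresponding eigenspaces are spanned by $U$ and by $Z_0,\dots,Z_n$, respectively.
\end{lem}

These $n+2$ functions are mutually orthogonal with respect to $\langle\cdot,\cdot\rangle$. The profile of an admissible pair with $\nu_0\le p$ therefore has one of the forms
\begin{equation}\label{eq-forms}
W_i=\gamma_iU\quad(\nu_0=1),\qquad W_i=\xi_iZ_0+\sum_{k=1}^n\zeta_{ik}Z_k\quad(\nu_0=p),
\end{equation}
with $\gamma,\xi\in\mr^m$ and $\zeta\in\mr^{mn}$.

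\begin{prop}\label{prop-rough}
For $\ell\le(n+2)m$ the pairs $(q\mu_{\ell\ep},\ep^{-1/2}v_{\ell\ep})$ are admissible. Along a subsequence, their profiles are nonzero and mutually orthogonal with respect to $\sum_i\langle W_i,W_i'\rangle$. Moreover $\nu_0=1$ for $\ell\le m$, and $\nu_0=p$ for $m<\ell\le(n+2)m$.
\end{prop}

\begin{proof}
Let $\eta>0$. By approximating $U,Z_0,\dots,Z_n$ in $D^{1,2}(\mr^n)$, we find a space $X\subset C_c^\infty(\mr^n)$ of dimension $n+2$ on which $\int|\nabla f|^2\le(p+\eta)\langle f,f\rangle$. Functions in different spaces $T_i^{-1}X$ have disjoint supports, and $V_i\to U^{p-1}$ locally uniformly. The min-max principle on $\bigoplus_iT_i^{-1}X$ thus gives $q\mu_{(n+2)m,\ep}\le p+\eta+o(1)$. Hence the pairs are admissible, and $\nu_0\le p$.

By \eqref{eq-decay}, $|v_{\ell\ep}|$ attains its maximum $1$ in a region $\{d_\ep\le C\delta\}$, so its profile is nonzero. For two of the pairs, \eqref{eq-source} and \eqref{eq-dom} give $0=\int Vvv'\to\sum_i\langle W_i,W_i'\rangle$. By \eqref{eq-forms}, at most $m$ of the $(n+2)m$ profiles have $\nu_0=1$ and at most $(n+1)m$ have $\nu_0=p$. Both bounds must therefore be attained.
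\end{proof}

\section{Asymptotic behavior of the eigenfunctions away from the blow-up points}\label{sec-ext}

Let $(\nu,v)$ be admissible, with a profile as in \eqref{eq-forms}. Define $a\in\mr^m$ and $b\in\mr^{mn}$, both depending on $\ep$, by
\[a_i=\frac{\nu}{C_1\delta^\sigma}\int\chi_iVv,\qquad b_{ik}=\frac{\nu}{C_1(\lambda_i\delta)^{n/2}}\int\chi_i\,(x-x_{i\ep})_k\,Vv.\]

\begin{lem}\label{lem-exp}
If $\nu_0=1$, then $a\to D\gamma$ and $b\to0$. If $\nu_0=p$, then $a\to\sigma D\xi$ and $b\to\zeta$. In both cases,
\begin{equation}\label{eq-exp}
\frac{v}{C_1\sqrt\ep}=\mg a+\delta\,\widetilde\mg b+o(|a|+\delta)\quad\text{in }C^1_\loc(\Omega_*).
\end{equation}
\end{lem}

\begin{proof}
Taking $T_ig=1$ and $T_ig=y_k$ in \eqref{eq-dom}, we find
\[a_i\to\frac{\nu_0\Lambda_i}{C_1}\langle W_i,1\rangle,\qquad b_{ik}\to\frac{\nu_0}{C_1}\langle W_i,y_k\rangle.\]
Since $pU^{p-1}Z_0=-y\cdot\nabla(U^p)-\sigma pU^p$ and $pU^{p-1}Z_k=-\pa_k(U^p)$, integration by parts gives $p\langle Z_0,1\rangle=\sigma C_1$ and $p\langle Z_k,y_k\rangle=C_1$. Also $\langle U,1\rangle=C_1$, and all the other moments vanish by parity. This proves the first two assertions.

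Fix a compact set $K\subset\Omega_*$ and put
\[E(x,y)=G(x,y)-\sum_i\chi_i(y)\big(G(x,x_{i\ep})+(y-x_{i\ep})\cdot\nabla_yG(x,x_{i\ep})\big).\]
For $x\in K$ and $y\in\Omega$ we have
\[|E(x,y)|+|\nabla_xE(x,y)|\le C_K\,d_\ep(y)^2|x-y|^{1-n}.\]
For $y$ near one of the points $x_i$ this is Taylor's formula. For the other $y$ it follows from $0<G(x,y)\le\Gamma(x-y)$ and the interior gradient estimate for harmonic functions. The function $d_\ep(y)^{1/2-n}|x-y|^{1-n}$ has bounded integral over $y\in\Omega$, uniformly for $x\in K$. So \eqref{eq-source} shows that $\int E(\cdot,y)Vv\,dy=O(\sqrt\ep\,\delta^{3/2})$ in $C^1(K)$.

Since $v=\nu\int G(\cdot,y)Vv\,dy$, we obtain \eqref{eq-exp} with the poles at $x_{i\ep}$ in place of $x_i$. Moving the poles to $x_i$ costs $o(|a|+\delta)$.
\end{proof}

For the pair $(1,u)$ we have $\gamma=(1,\dots,1)^T$. Hence
\begin{equation}\label{eq-u-far}
\frac{u}{C_1\sqrt\ep}\to\mU:=\sum_j\Lambda_jG(\cdot,x_j)\quad\text{in }C^1_\loc(\Omega_*).
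\end{equation}
Write $\Gamma_i=\Gamma(\cdot-x_i)$ and $\mU=\Lambda_i\Gamma_i+h_i$, where $h_i=-\Lambda_iH(\cdot,x_i)+\sum_{j\ne i}\Lambda_jG(\cdot,x_j)$.

We shall test the equation for $v$ against $u$ and against
\[z_{i0}=-(x-x_{i\ep})\cdot\nabla u-\frac{2u}{q-1},\qquad z_{ik}=-\delta_i\pa_ku\quad(1\le k\le n).\]
Each of these solves $-\Delta z=\kappa Vz$, with $\kappa=1$ for $u$ and $\kappa=q$ for the others. By Lemma \ref{lem-prof} and the gradient bound in its proof, they may all be used as $g$ in \eqref{eq-dom}, with $g_0=U$, $Z_0$ and $Z_k$, respectively. By \eqref{eq-u-far}, uniformly on $\supp\nabla\chi_i$,
\begin{equation}\label{eq-z-far}
\begin{aligned}
\frac{z_{i0}}{C_1\sqrt\ep}&\to F_{i0}:=\sigma\Lambda_i\Gamma_i-(x-x_i)\cdot\nabla h_i-\sigma h_i,\\
\frac{z_{ik}}{C_1\sqrt\ep\,\delta}&\to F_{ik}:=-\lambda_i^{n/2}\pa_k\Gamma_i-\lambda_i\pa_kh_i.
\end{aligned}
\end{equation}
Define the antisymmetric bracket
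\[[f,g]_i=\int\nabla\chi_i\cdot(g\nabla f-f\nabla g)=\int g\,(2\nabla\chi_i\cdot\nabla f+f\Delta\chi_i).\]
It is continuous with respect to the $C^1$ norm of $f$ and the $C^0$ norm of $g$ on $\supp\nabla\chi_i$. For smooth functions it equals $\int\chi_i(f\Delta g-g\Delta f)$. In particular,
\begin{equation}\label{eq-green}
(\nu-\kappa)\int\chi_iVvz=[v,z]_i\qquad\text{for }z=u,\ z_{i0},\ z_{ik}.
\end{equation}

\begin{lem}\label{lem-br}
Let $f=\alpha\Gamma_i-\beta\cdot\nabla\Gamma_i+f^\circ$ and $g=\alpha'\Gamma_i-\beta'\cdot\nabla\Gamma_i+g^\circ$, where $f^\circ$ and $g^\circ$ are harmonic in $B(x_i,r_0)$. Then
\[[f,g]_i=\big(\alpha g^\circ+\beta\cdot\nabla g^\circ-\alpha'f^\circ-\beta'\cdot\nabla f^\circ\big)(x_i).\]
\end{lem}

\begin{proof}
The formula $[f,g]_i=\int\chi_i(f\Delta g-g\Delta f)$ remains valid in the sense of distributions when one of the two functions is smooth. It gives the stated cross terms, and $[f^\circ,g^\circ]_i=0$. The bracket of the two singular parts does not depend on the cut-off, because both are harmonic in $\mr^n\setminus\{x_i\}$. Dilating the cut-off by a factor $L\to\infty$ shows that this bracket is $O(L^{2-n})$, hence zero.
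\end{proof}

The case $v=u$ of \eqref{eq-green} is the Poho\v zaev identity. It gives the equations for the limit configuration found in \cite{BLR,R2}.

\begin{lem}\label{lem-bal}
For every $i$ we have $\Lambda_ih_i(x_i)=-C_0$ and $\nabla h_i(x_i)=0$. Moreover $\ma_3$ and $\mm_1$ are positive definite.
\end{lem}

\begin{proof}
On $\supp\nabla\chi_i$ we have $u^{q+1}=o(\ep)$ by \eqref{eq-u-far}, while $\int\chi_iu^{q+1}\to S$ by \eqref{eq-dom}. So \eqref{eq-green} and an integration by parts give
\begin{align*}
[u,z_{i0}]_i&=(1-q)\int\chi_iu^qz_{i0}=\frac{(n-2)\ep}{q+1}\int\chi_iu^{q+1}+o(\ep)=2\sigma C_0C_1^2\ep+o(\ep),\\
[u,z_{ik}]_i&=(1-q)\int\chi_iu^qz_{ik}=o(\ep\delta).
\end{align*}
By \eqref{eq-u-far} and \eqref{eq-z-far}, this means that $[\mU,F_{i0}]_i=2\sigma C_0$ and $[\mU,F_{ik}]_i=0$. By Lemma \ref{lem-br}, these two brackets equal $-2\sigma\Lambda_ih_i(x_i)$ and $-2\lambda_i^{n/2}\pa_kh_i(x_i)$. This proves the two identities.

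The first identity says that the rows of $\ma_1$ sum to zero. Hence, for $\omega\in\mr^m$,
\[\omega^T\ma_1\omega=\sum_{i<j}\Lambda_i\Lambda_jG(x_i,x_j)(\omega_i-\omega_j)^2\ge0.\]
It follows that $D\mm_1D=\ma_3=\ma_1+2C_0I$ is positive definite.
\end{proof}

We can now state the linear system from which all the theorems follow.

\begin{prop}\label{prop-sys}
Let $(\nu,v)$ be admissible with a profile as in \eqref{eq-forms}, and put $\eta=|a|+\delta$. Then for all $i$ and $1\le k\le n$,
\begin{align}
\frac{\nu-1}{C_1^2\ep}\big(\langle W_i,U\rangle+o(1)\big)&=(\ma_1D^{-1}a)_i+o(1),\label{eq-I}\\
\frac{\nu-q}{C_1^2\ep}\big(\langle W_i,Z_0\rangle+o(1)\big)&=\sigma\Lambda_i(\mm_1a-\delta\map b)_i+o(\eta),\label{eq-II}\\
\frac{\nu-q}{C_1^2\ep}\big(\langle W_i,Z_k\rangle+o(1)\big)&=-\delta(\map^Ta+\delta\mq b)_{ik}+o(\delta\eta).\label{eq-III}
\end{align}
\end{prop}

\begin{proof}
Put $\Phi=\mg a+\delta\,\widetilde\mg b$ and $b_i=(b_{ik})_k$. Near $x_i$ we have $\Phi=a_i\Gamma_i-\delta\lambda_i^{n/2}b_i\cdot\nabla\Gamma_i+\Phi^\circ$, where
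\[\Phi^\circ=-a_iH(\cdot,x_i)-\delta\lambda_i^{n/2}b_i\cdot\nabla_yH(\cdot,x_i)+\sum_{j\ne i}\big(a_jG(\cdot,x_j)+\delta\lambda_j^{n/2}b_j\cdot\nabla_yG(\cdot,x_j)\big).\]
The symmetry of $H$ implies that, on the diagonal,
\[\pa_{x_k}H=\pa_{y_k}H=\tfrac12\pa_k\tau,\qquad\pa_{x_k}\pa_{x_s}H+\pa_{x_k}\pa_{y_s}H=\tfrac12\pa_k\pa_s\tau.\]
So the definitions of $\mm$, $\map$ and $\mq$ give
\[\Phi^\circ(x_i)=-(\mm a-\delta\map b)_i,\qquad
\lambda_i^{n/2}\big(\pa_k\Phi^\circ+\delta\lambda_i\,b_i\cdot\nabla\pa_kh_i\big)(x_i)=(\map^Ta+\delta\mq b)_{ik}.\]
Lemmas \ref{lem-br} and \ref{lem-bal} now yield
\begin{align*}
[\Phi,\mU]_i&=-C_0\Lambda_i^{-1}a_i-\Lambda_i\Phi^\circ(x_i)=(\ma_1D^{-1}a)_i+O(\delta),\\
[\Phi,F_{i0}]_i&=\sigma C_0\Lambda_i^{-1}a_i-\sigma\Lambda_i\Phi^\circ(x_i)=\sigma\Lambda_i(\mm_1a-\delta\map b)_i,\\
[\Phi,F_{ik}]_i&=-\delta\lambda_i^{n/2+1}b_i\cdot\nabla\pa_kh_i(x_i)-\lambda_i^{n/2}\pa_k\Phi^\circ(x_i)=-(\map^Ta+\delta\mq b)_{ik}.
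\end{align*}
By \eqref{eq-exp}, \eqref{eq-u-far} and \eqref{eq-z-far}, these three numbers differ by $o(\eta)$ from
\[\frac{[v,u]_i}{C_1^2\ep},\qquad\frac{[v,z_{i0}]_i}{C_1^2\ep},\qquad\frac{[v,z_{ik}]_i}{C_1^2\ep\delta},\]
respectively. It remains to insert this into \eqref{eq-green} and to evaluate its left-hand side by \eqref{eq-dom}.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-first}

In this section and the next we work along a subsequence given by Proposition \ref{prop-rough}, with $(\nu,v)=(q\mu_{\ell\ep},\ep^{-1/2}v_{\ell\ep})$. Since $T_iv=\lambda_{i\ep}^\sigma\tilde v_{\ell i\ep}$, we have $\tilde v_{\ell i\ep}\to W_i/\Lambda_i$. Thus the vectors $\mathbf c_\ell$, $\mathbf d_\ell$ and $\hat{\mathbf d}_\ell$ of the theorems are the vectors $\gamma$, $\zeta$ and $\xi$ of \eqref{eq-forms}. The expansions of the eigenvalues that we obtain do not depend on the subsequence, so they hold for the whole family.

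\begin{proof}[Proof of Theorem \ref{thm-1}]
For $\ell\le m$ we have $\nu_0=1$, $\gamma\ne0$ and $a\to D\gamma$. Hence \eqref{eq-I} reads
\[\frac{\nu-1}{C_1^2\ep}\big(S\gamma+o(1)\big)=\ma_1\gamma+o(1).\]
It follows that $\gamma$ is an eigenvector of $\ma_1$, and that its eigenvalue $\rho$ satisfies $\nu=1+C_1^2\rho\ep/S+o(\ep)$. The $m$ vectors $\gamma$ are mutually orthogonal, so the numbers $\rho$ are all the eigenvalues of $\ma_1$, counted with multiplicity. They occur in nondecreasing order because the $\mu_{\ell\ep}$ do. Dividing $\nu$ by $q=p-\ep$ gives the expansion of $\mu_{\ell\ep}$.
\end{proof}

\section{Characterization of the $\ell$-th eigenpairs, $m+1\le\ell\le(n+2)m$}\label{sec-next}

\begin{proof}[Proof of Theorems \ref{thm-2}, \ref{thm-3} and \ref{thm-4}]
Let $m<\ell\le(n+2)m$. Then $\nu_0=p$, $(\xi,\zeta)\ne0$, $a\to\sigma D\xi$ and $b\to\zeta$. Define $t$ by $\mu_{\ell\ep}=1+C_1^2\ep t/q$. Equations \eqref{eq-II} and \eqref{eq-III} become
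\begin{align}
t\,\big(S_0\xi+o(1)\big)&=\sigma D(\mm_1a-\delta\map\zeta)+o(\eta),\label{eq-dil}\\
t\,\big(S_1\zeta+o(1)\big)&=-\delta(\map^Ta+\delta\mq\zeta)+o(\delta\eta),\label{eq-tra}
\end{align}
where $\eta=|a|+\delta$.

\medskip\noindent\emph{Case 1: $\zeta\ne0$.} Then \eqref{eq-tra} gives $t=O(\delta\eta)$. The left-hand side of \eqref{eq-dil} is therefore $o(\eta)$, so that $\mm_1a=\delta\map\zeta+o(|a|+\delta)$. As $\mm_1$ is invertible, we get $\eta=O(\delta)$ and
\[a=\delta\,\mm_1^{-1}\map\zeta+o(\delta).\]
In particular $a\to0$, and hence $\xi=0$. Substituting this value of $a$ in \eqref{eq-exp} gives \eqref{eq-ext}, because $v_{\ell\ep}=\sqrt\ep\,v$ and $\ep\delta=\ep^{(n-1)/(n-2)}$. Substituting it in \eqref{eq-tra} gives $S_1t\delta^{-2}\zeta\to-\ma_2\zeta$. Thus $\ma_2\zeta=\rho\zeta$ for some $\rho$, and
\begin{equation}\label{eq-case1}
\mu_{\ell\ep}=1-\frac{C_1^2}{pS_1}\rho\,\ep\delta^2+o(\ep\delta^2),\qquad\text{where }\ep\delta^2=\ep^{\frac n{n-2}}.
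\end{equation}

\medskip\noindent\emph{Case 2: $\zeta=0$.} Then $\xi\ne0$, and \eqref{eq-dil} gives $S_0t\xi\to\sigma^2D\mm_1D\xi=\sigma^2\ma_3\xi$. Thus $\ma_3\xi=\rho\xi$ for some $\rho$, which is positive by Lemma \ref{lem-bal}, and
\begin{equation}\label{eq-case2}
\mu_{\ell\ep}=1+\frac{\sigma^2C_1^2}{pS_0}\rho\,\ep+o(\ep).
\end{equation}

\medskip
It remains to count. The $(n+1)m$ profiles are nonzero and mutually orthogonal, and each has either $\xi=0$ or $\zeta=0$. So Case 1 occurs at most $mn$ times and Case 2 at most $m$ times, and both bounds must be attained. The vectors $\zeta$ of Case 1 thus form an orthogonal eigenbasis of $\ma_2$, and the vectors $\xi$ of Case 2 form an orthogonal eigenbasis of $\ma_3$.

Every eigenvalue \eqref{eq-case1} lies below every eigenvalue \eqref{eq-case2}. Hence Case 1 occurs exactly for $m+1\le\ell\le(n+1)m$. As $\ell$ increases, the numbers $\rho$ are nonincreasing in Case 1 and nondecreasing in Case 2. This proves the three theorems.
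\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-morse}]
For small $\ep$, Theorem \ref{thm-1} gives $\mu_{\ell\ep}<1$ for $\ell\le m$, and Theorem \ref{thm-4} gives $\mu_{\ell\ep}>1$ for all $\ell>(n+1)m$. For the remaining $\ell$, Theorem \ref{thm-3} shows that $\mu_{\ell\ep}-1$ has the sign of $-\rho^2_\ell$ whenever $\rho^2_\ell\ne0$.
\end{proof}

\end{document}
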